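\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{definition}[fact]{Definition}
\newtheorem{question}[fact]{Question}
\newtheorem{claim}{Claim}[fact]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AD}{\mathbb{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Rf}{\textup{(R)}}
\newcommand{\Gn}{\textup{(G)}}

\begin{document}

\title[Uniform bounds for countable ranks]{Uniform bounds for countable ranks and regularity for all proper ideals}
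\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lengths of countable $\Pi^1_1(x)$-ranks are bounded by a countable ordinal $\tau(x)$. We study the principle that for every $\sigma$-ideal with a proper quotient forcing, a single bound works for a positive set of parameters $x$. We show that it is equivalent to the regularity of $\mathbf{\Sigma}^1_2$ sets for all such ideals, to the Borel canonisation principle of Kanovei, Sabok and Zapletal, and to a form of generic absoluteness for proper forcings of size continuum. The main result determines the exact consistency strength of these principles: it is that of a cardinal which cannot be described by a transfinite recursion of second order formulas. The same cardinal suffices for regularity, uniformisation and canonisation throughout $L(\RR)$. Canonisation in $L(\RR)$ had been obtained from a measurable cardinal above infinitely many Woodin cardinals.
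\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A $\Pi^1_1$ set carries a $\Pi^1_1$-rank of countable length exactly when it is Borel. Continuing work of Kechris, Marker and Sami \cite{KMS}, Carl, Schlicht and Welch \cite{CSW} identified the strict supremum of these lengths. It is the least ordinal $\tau$ above all ordinals with a $\Sigma_2$ definition over $L_{\omega_1}$. Relative to a real $x$, one obtains a countable ordinal $\tau(x)$.

Countable ranks often occur in families. If $E$ is an analytic equivalence relation with Borel classes, then a rank on the complement of $E$ is bounded on each vertical section, and $E$ is Borel if there is a common countable bound. The relation $\omega_1^{\mathrm{ck},x}=\omega_1^{\mathrm{ck},y}$ shows that a common bound need not exist. One can still hope for a bound on a large set of reals $x$.

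A general framework for largeness is due to Zapletal \cite{Za}. A $\sigma$-ideal $I$ on $2^\omega$ is \emph{proper} if the set $\PP_I$ of $I$-positive Borel sets, ordered by inclusion, is a proper forcing. This covers measure, category and the ideals associated with the classical tree forcings. A set $A$ is \emph{$I$-regular} if every element of $\PP_I$ has a subset in $\PP_I$ that is contained in $A$ or disjoint from $A$ (see \cite[Chapter 2]{Kh}). No definability is assumed of $I$.

Kanovei, Sabok and Zapletal \cite[Question 4.28]{KSZ} asked whether for every proper $I$, each analytic equivalence relation with Borel classes is Borel on some $I$-positive Borel set. They proved this \emph{Borel canonisation} for orbit equivalence relations and for relations with countable classes. Chan \cite{Ch} proved it in general from sharps for all sets in $H_{(2^\omega)^+}$, and Drucker \cite{Dr} from a measurable cardinal. Chan and Magidor \cite{CM} extended it to all equivalence relations in $L(\RR)$, assuming a measurable cardinal above infinitely many Woodin cardinals.

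Drucker also considered the version for arbitrary analytic subsets of the plane with Borel sections. He showed that it implies that $\omega_1$ is Mahlo in $L$, and left open whether it follows from the version for equivalence relations. For simply definable ccc ideals, Ikegami had connected the planar version with the regularity of $\mathbf{\Sigma}^1_2$ sets (see \cite[Section 1]{Dr}). Thus a wide gap remained between the upper and lower bounds.

\subsection{Results}

We first show that these problems are all the same. Recall that $\omega_1$ is \emph{inaccessible to reals} if $\omega_1^{L[z]}<\omega_1$ for all reals $z$.

\begin{theorem}\label{equivalence}
The following conditions are equivalent, where $I$ ranges over all proper $\sigma$-ideals on $2^\omega$ in \ref{reg}--\ref{coan}.
\begin{enumerate}[label=(\alph*),leftmargin=2pc]
\item\label{reg} Every $\mathbf{\Sigma}^1_2$ set is $I$-regular.
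\item\label{tau} For each real $r$, the function $x\mapsto\tau(r,x)$ is bounded below $\omega_1$ on some $B\in\PP_I$.
\item\label{rect} For each coanalytic $P\subseteq 2^\omega\times2^\omega$ with Borel sections $P_x$, there is some $B\in\PP_I$ such that $P\cap(B\times2^\omega)$ is Borel.
\item\label{an} Every analytic equivalence relation with Borel classes is Borel on some $B\in\PP_I$.
\item\label{coan} As in \ref{an}, for coanalytic equivalence relations.
\item\label{abs} $\omega_1$ is inaccessible to reals in every extension by a proper forcing of size at most $2^\omega$.
\end{enumerate}
\end{theorem}

Our main result determines the strength of these conditions. Roughly, a cardinal $\kappa$ is \emph{transfinitely indescribable} if every property of $\kappa$ obtained by iterating second order definitions along a wellorder of $\kappa$ reflects to a smaller cardinal (see Definition \ref{cardinal}). This lies between $\Pi^1_n$-indescribability for all $n$ and $\Pi^2_1$-indescribability, and it is compatible with $V=L$.

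\begin{theorem}\label{main}
The following statements are equiconsistent over $\ZFC$.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item\label{m1} There is a transfinitely indescribable cardinal.
\item\label{m2} The conditions in Theorem \ref{equivalence} hold.
\item\label{m3} For every proper $\sigma$-ideal $I$ and every $A\subseteq2^\omega\times2^\omega$ in $L(\RR)$ with nonempty sections, there is a Borel function uniformising $A$ on some $B\in\PP_I$.
\end{enumerate}
In fact, \ref{m2} implies that $\omega_1$ is transfinitely indescribable in $L$.
\end{theorem}

Statement \ref{m3} implies that all sets of reals in $L(\RR)$ are regular for all proper ideals. It also implies the conclusion of the theorem of Chan and Magidor (see Section \ref{beyond}). We thus obtain that conclusion from the optimal hypothesis in consistency strength. For comparison, regularity of all sets in $L(\RR)$ for measure and category needs only an inaccessible \cite{So}, while $L(\RR)$ absoluteness for proper forcings of arbitrary size is equiconsistent with a remarkable cardinal \cite{Sch}.

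Both halves of Theorem \ref{main} turn on objects that dominate an inner model $L[B]$, where $B\subseteq\omega_1$. For the lower bound, we show that \ref{abs} either yields the required reflection outright or provides a club that diagonalises the clubs of $L[B]$. Each such club eliminates one second order quantifier. For the upper bound, we add dominating objects by an iteration following the Levy collapse. Theorem \ref{equivalence} is proved in Section \ref{uniform} and Theorem \ref{main} in Section \ref{strength}.

\section{Preliminaries}

\subsection{Notation}

Let $\cc=2^\omega$. We identify reals with subsets of $\omega$. All conditions in Theorem \ref{equivalence} are invariant under Borel isomorphisms, so we may replace $2^\omega$ by other uncountable Polish spaces. A superscript indicates when $\omega_1$ is computed in an inner model. We code relations on $\omega_1$, and finite tuples of them, by a single set $B\subseteq\omega_1$ using G\"odel pairing. Then $B\cap\delta$ codes their restrictions to $\delta$ whenever $\delta$ is closed under pairing. We write $B\oplus X$ for the usual join of two sets of ordinals.

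Call a forcing \emph{small} if it has a dense subset of size at most $\cc$. If $\PP$ is small and proper, then each real in a $\PP$-extension has a name that uses only countably many conditions, so the extension has at most $\cc^V$ reals. Hence $\PP*\dot\QQ$ is small whenever $\PP$ forces that $\dot\QQ$ is small. In particular, \ref{abs} persists to small proper extensions.

\subsection{Ideals}

Suppose that $I$ is a $\sigma$-ideal and $M\prec H_\theta$ is countable with $I\in M$, for a large $\theta$. A real $x$ is \emph{$M$-generic} if $\{B\in\PP_I\cap M\mid x\in B\}$ is a filter on $\PP_I\cap M$ that meets all dense sets in $M$.

\begin{fact}[{\cite[Propositions 2.1.2 \& 2.2.2]{Za}}]\label{zapletal}
Each $\PP_I$-generic filter $G$ determines a \emph{generic point} $x$ such that $B\in G\Leftrightarrow x\in B$ for all Borel sets $B$ coded in $V$. If $I$ is proper, then the $M$-generic reals form an $I$-positive Borel set.
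\end{fact}

If $I$ is proper and $B\in\PP_I$, then $\{Z\mid Z\cap B\in I\}$ is proper. So whenever a statement provides a positive set for all proper ideals, this set can be found inside any given one.

\subsection{Ranks}

Let $\tau(r,x)$ be the least ordinal above all ordinals that are $\Sigma_2$-definable over $L_{\omega_1}[r,x]$ from $r$ and $x$. It is countable. Suppose that $P\subseteq 2^\omega\times2^\omega$ is $\Pi^1_1(r)$, and fix a function $f$ computable in $r$ with $P=f^{-1}[\WO]$. Let $\ell(x)$ be the strict supremum of $\{\otp(f(x,y))\mid y\in P_x\}$. The next lemma collects observations from \cite{Dr} and \cite{CSW}.

\begin{lemma}\label{ranks}\
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item For Borel $B$, the set $P\cap(B\times2^\omega)$ is Borel if and only if $\ell$ is bounded below $\omega_1$ on $B$.
\item If $P_x$ is Borel, then $\ell(x)<\tau(r,x)$.
\end{enumerate}
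\end{lemma}
\begin{proof}
(1) holds since analytic subsets of $\WO$ are bounded and each $\WO_{<\alpha}$ is Borel.

(2): By (1), $\ell(x)$ is countable. A countable ordinal $\beta$ belongs to $Z=\{\otp(f(x,y))\mid y\in P_x\}$ if and only if the tree of attempts to build a real $y$ and an isomorphism $f(x,y)\cong\beta$ is illfounded. So $Z$ is $\Delta_1$ over $L_{\omega_1}[r,x]$ and its strict supremum is $\Sigma_2$-definable.
\end{proof}

\subsection{Almost disjoint coding}

Identify $\omega$ with $2^{<\omega}$ and let $k(u)=\{u\res n\mid n\in\omega\}$ for $u\in2^\omega$. These sets are almost disjoint. For $Z\subseteq2^\omega$, the $\sigma$-centered forcing $\AD(Z)$ consists of the pairs $(s,F)$ with $s\in2^{<\omega}$ and $F\subseteq Z$ finite. Let $(t,F')\leq(s,F)$ if $s\subseteq t$, $F\subseteq F'$ and $t(n)=0$ whenever $|s|\leq n<|t|$ and $n\in k(u)$ for some $u\in F$.

If $a$ is the generic real and $u$ is a ground model real, then $a\cap k(u)$ is finite if and only if $u\in Z$. A condition $(s,F)$ is in the generic filter if and only if $a$ belongs to the closed set
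\[ [s,F]=\{a\supseteq s\mid \forall u\in F\ \ a\cap k(u)\subseteq|s|\}. \]

\begin{lemma}[Jensen, Solovay \cite{JS}]\label{coding}
Suppose that $B\subseteq\omega_1$ and no $\delta<\omega_1$ is an uncountable regular cardinal in $L[B\cap\delta]$. Then a ccc forcing of size $\omega_1$ adds a real $z$ with $\omega_1^{L[z]}=\omega_1$.
\end{lemma}
\begin{proof}
Each $\delta<\omega_1$ is countable in $L[B\cap\delta]$, since otherwise $\omega_1^{L[B\cap\delta]}$ violates the assumption. Let $u_\delta$ be the least real in $L[B\cap\delta]$ that differs from all $u_\gamma$ for $\gamma<\delta$. The generic real $z$ for $\AD(\{u_\delta\mid\delta\in B\})$ recovers $B$ by recursion. Hence $B\in L[z]$.
\end{proof}

\subsection{Transfinite indescribability}

Suppose that $\kappa$ is an uncountable regular cardinal, $W$ is a wellorder of $\kappa$, $Q\subseteq\kappa$ and $\varphi$ is a formula in the language of set theory with an additional binary predicate. Define $R=R_\kappa(\varphi,W,Q)\subseteq\kappa\times H_{\kappa^+}$ by recursion along $W$:
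\[ (i,a)\in R\iff(H_{\kappa^+},\in,R_{<i})\models\varphi(i,a,W,Q), \]
where $R_{<i}=\{(j,b)\in R\mid j<_Wi\}$.

\begin{definition}\label{cardinal}
An inaccessible cardinal $\kappa$ is \emph{transfinitely indescribable} if whenever $(0,\emptyset)\in R_\kappa(\varphi,W,Q)$, there is an uncountable regular $\delta<\kappa$ with $(0,\emptyset)\in R_\delta(\varphi,W\res\delta,Q\cap\delta)$.\footnote{Notions of $\Pi^1_\xi$-indescribability for $\xi<\kappa^+$ were introduced by Sharpe and Welch \cite{SW} using games, and by Cody \cite{Co} using infinitary formulas. Our definition expresses the same idea for all $\xi<\kappa^+$ at once. We do not need a formal comparison.}
\end{definition}

By placing $0$ at the top of $W$, one can reflect any first order statement about the outcome of a recursion. In particular, $\kappa$ is $\Pi^1_n$-indescribable for all $n$. Conversely, every $\Pi^2_1$-indescribable cardinal is transfinitely indescribable, since $R$ is the unique third order object satisfying a second order condition. The property passes to $L$ by relativising $\varphi$, because $(H_{\delta^+})^L$ is uniformly definable over $H_{\delta^+}$.

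\section{Reflection}\label{reflection}

\subsection{Chains of witnesses}

Fix a $\Sigma_1$-formula $\sigma(y,v)$ and a set $Y$ of ordinals. For a limit ordinal $\gamma$, let $\beta>\gamma$ be the least limit ordinal with $L_\beta[Y\cap\gamma]\models\sigma(Y\cap\gamma,\gamma)$, if there is one, and let
\[ N_\gamma=(L_\beta[Y\cap\gamma],\in,Y\cap\gamma,\gamma). \]
By condensation and the minimality of $\beta$, every element of $N_\gamma$ is definable in $N_\gamma$ from ordinals below $\gamma$.

Write $\gamma\lhd^Y\delta$ if $\gamma<\delta$, both $N_\gamma$ and $N_\delta$ exist, and they satisfy the same formulas with parameters below $\gamma$. In this case there is a unique elementary embedding $N_\gamma\to N_\delta$ that is the identity below $\gamma$. Thus $\lhd^Y$ is a tree order and the embeddings commute. For an uncountable cardinal $\kappa$, the restriction of $\lhd^Y$ to $\kappa$ is definable over $(L_\kappa[Y\cap\kappa],\in,Y\cap\kappa)$.

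\begin{lemma}\label{chains}
The following are equivalent for uncountable regular $\kappa$ and $Y\subseteq\kappa$.
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item $L[Y]\models\sigma(Y,\kappa)$.
\item Some club subset of $\kappa$ in $L[Y]$ is a $\lhd^Y$-chain.
\item Some unbounded subset of $\kappa$ is a $\lhd^Y$-chain.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) holds, then $N_\kappa$ exists. The set of $\gamma<\kappa$ whose Skolem hull in $N_\kappa$ meets $\kappa$ in $\gamma$ is a club in $L[Y]$. Each such hull collapses to $N_\gamma$, so $\gamma\lhd^Y\kappa$. This proves (ii), and (iii) follows.

If (iii) holds, then the direct limit of the $N_\gamma$ along the chain is wellfounded, as $\kappa$ has uncountable cofinality. Its collapse has the form $(L_\beta[Y],\in,Y,\kappa)$ and satisfies $\sigma(Y,\kappa)$.
\end{proof}

\subsection{Reflection from absoluteness}

\begin{definition}
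$\Rf$ is the following statement. If $B\subseteq\omega_1$, $\pi$ is a $\Pi_1$-formula and $L[B]\models\pi(B,\omega_1)$, then $L[B\cap\delta]\models\pi(B\cap\delta,\delta)$ for some limit ordinal $\delta<\omega_1$.
\end{definition}

By strengthening $\pi$, we can require that $\delta$ is uncountable and regular in $L[B\cap\delta]$. We can also require that $\delta$ lies in a given club, by coding the club into $B$ and stating that it is unbounded.

The next proof follows Harrington and Shelah \cite{HS}. Trees of elementary embeddings are used in a similar way in \cite{To}.

\begin{lemma}\label{absR}
If \ref{abs} holds, then $\Rf$ holds in every small proper extension.
\end{lemma}
\begin{proof}
Since \ref{abs} persists to these extensions, it suffices to prove $\Rf$ in $V$. Suppose that it fails for $B$ and $\pi$, and define $\lhd^B$ from $\sigma=\neg\pi$. By Lemma \ref{chains}, the tree $(\omega_1,\lhd^B)$ has no uncountable chains. So a ccc forcing of size $\omega_1$ adds a function $c\colon\omega_1\to\omega$ that is injective on chains \cite{BMR}.

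Suppose that $\delta<\omega_1$ is uncountable and regular in $L[B\cap\delta,c\res\delta]$. Since $L[B\cap\delta]\models\sigma(B\cap\delta,\delta)$, Lemma \ref{chains} applied in this model yields a chain that is unbounded in $\delta$. This is impossible, as $c\res\delta$ injects it into $\omega$. So Lemma \ref{coding} applies to a code for $(B,c)$, and \ref{abs} fails.
\end{proof}

\section{Uniform bounds}\label{uniform}

\subsection{Generic sets}\label{generic sets}

\begin{definition}\label{rgeneric}
A Borel set $C$ is \emph{$r$-generic} for a real $r$ if there are a bounded set $a\subseteq\omega_1$ with $r\in L[a]$, a forcing $\PP\in L[a]$ on a countable ordinal, a $\PP$-name $\dot x\in L[a]$ and a Borel map $x\mapsto g_x$ on $C$ such that each $g_x$ is $\PP$-generic over $L[a]$ and $\dot x^{g_x}=x$.

$\Gn$ states that for every real $r$ and every proper $I$, there is an $I$-positive $r$-generic set.
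\end{definition}

\begin{lemma}\label{Gimplies}
$\Gn$ implies \ref{reg} and \ref{tau}.
\end{lemma}
\begin{proof}
Let $C$ be $I$-positive and $r$-generic. For $x\in C$, a statement about $r$, $x$ and ordinals holds in $L[r,x]$ if and only if some condition in $g_x$ forces this over $L[a]$. By Shoenfield absoluteness, $C\cap A$ is therefore Borel for each $\Sigma^1_2(r)$ set $A$. One of $C\cap A$ and $C\setminus A$ is positive, and \ref{reg} follows.

Given a condition and a $\Sigma_2$-formula, there is at most one ordinal which the condition forces to be defined by this formula over $L_{\omega_1^V}[r,\dot x]$. As $\PP$ is countable, only countably many ordinals arise in this way. Hence $\tau(r,x)$ is bounded on $C$.
\end{proof}

We obtain generic sets as follows. Fix $I$, $r$ and an injective enumeration $\langle B_\xi\mid\xi<\cc\rangle$ of $\PP_I$. For $X\subseteq\cc$ with increasing enumeration $e$, let $\PP_X$ be the forcing on $\otp(X)$ in which $\alpha$ extends $\beta$ if $B_{e(\alpha)}\subseteq B_{e(\beta)}$. Let
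\[ \dot x_X=\{(\check n,\alpha)\mid\forall y\in B_{e(\alpha)}\ n\in y\},\qquad L_X=L[r,\PP_X,\dot x_X]. \]
Let $C_X$ be the set of reals $x$ such that $g_x=\{\alpha\mid x\in B_{e(\alpha)}\}$ is a $\PP_X$-generic filter over $L_X$ that evaluates $\dot x_X$ to $x$.

Suppose that $X$ is countable and $\omega_1$ is inaccessible to reals. Then $L_X$ contains only countably many dense subsets of $\PP_X$. So $C_X$ is an $r$-generic Borel set, and its Borel code retains its meaning in outer models.

\begin{proposition}\label{absG}
\ref{abs} implies $\Gn$.
\end{proposition}
\begin{proof}
Fix a proper $I$ and a real $r$. It suffices to find a countable $X$ with $C_X\notin I$. Let $\lambda=\cc^V$ and let $G$ be $\PP_I$-generic with generic point $x$. In $V[G]$, let $\mathbb C$ consist of the continuous, weakly increasing sequences $\langle X_\gamma\mid\gamma\leq\alpha\rangle$, for $\alpha<\omega_1$, whose entries belong to $([\lambda]^{\leq\omega})^V$. It is ordered by end extension.

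The forcing $\PP_I*\dot{\mathbb C}$ is small. We check that it is proper.\footnote{We do not claim that $\mathbb C$ is proper in $V[G]$.} Let $M\prec H_\theta$ be countable and suppose that $G$ contains a master condition for $M$. Then $M[G]\cap\lambda=M\cap\lambda\in V$. A descending sequence in $\mathbb C\cap M[G]$ that meets all dense sets in $M[G]$ thus has a lower bound, with top entry $M\cap\lambda$.

Work in an extension of $V[G]$ with a $\mathbb C$-generic sequence $\langle X_\gamma\mid\gamma<\omega_1\rangle$. Here $\Rf$ holds by Lemma \ref{absR}. Fix a bijection $b\colon\omega_1\to\lambda$. Then $b[\delta]=X_\delta$ for club many $\delta$. Regard $G$ as a filter on $\PP_\lambda$. Let $B\subseteq\omega_1$ code $r$, $x$ and the pullbacks under $b$ of the order of $\lambda$, the forcing $\PP_\lambda$, the name $\dot x_\lambda$ and the filter $G$. The statement
\begin{quote}
``\emph{$G$ is a $\PP_\lambda$-generic filter over $L_\lambda=L[r,\PP_\lambda,\dot x_\lambda]$ that evaluates $\dot x_\lambda$ to $x$}''
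\end{quote}
is true, since this model is contained in $V$. It is $\Pi_1$ in $B$ and $\omega_1$. Reflecting it to some $\delta$ with $b[\delta]=X_\delta$ shows that $x\in C_{X_\delta}$. But $X_\delta\in V$, so $C_{X_\delta}$ is a ground model Borel set containing the generic point. It is therefore $I$-positive.
\end{proof}

\subsection{An irregular set}

\begin{proposition}\label{irregular}
If \ref{abs} fails, then \ref{reg} and \ref{rect} fail.
\end{proposition}
\begin{proof}
Take a small proper forcing $\PP_0$ and a name $\dot z$ for a real such that $\PP_0$ forces $\omega_1^{L[\dot z]}=\omega_1$. Let $\PP=\PP_0*\dot\AD(2^\omega\cap L[\dot z])$ and let $\dot b$ name the real added by the second step. After passing to a dense subset, we can assume that the conditions of $\PP$ are reals. Let $\QQ=\PP*\dot\AD(\dot G_\PP)$, where $\dot G_\PP$ names the generic filter, and let $\dot a$ name the real added by the last step. Put $\dot w=(\dot z,\dot b,\dot a)$. Let $I$ be the $\sigma$-ideal on $(2^\omega)^3$ generated by the Borel sets $B$ with $\Vdash_\QQ\dot w\notin B$.

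\begin{claim}
$I$ is proper.
\end{claim}
\begin{proof}
The map sending $B\in\PP_I$ to the Boolean value of ``$\dot w\in B$'' preserves order and incompatibility. The conditions $(p,(\check s,\check F))$, where $F\subseteq\PP$ is finite and $p$ extends each of its elements, are dense in $\QQ$. Such a condition is in the generic filter if and only if $a\cap k(p)$ is finite and $a\in[s,F]$. So the map has dense range, and $\PP_I$ is equivalent to the proper forcing $\QQ$.
\end{proof}

For $w=(z,b,a)$, let $u(w)$ be the $<_{L[z]}$-least real $u\in L[z]$ such that $b\cap k(u)$ is infinite, if there is one.

\begin{claim}\label{perturb}
For all $B\in\PP_I$, $\alpha<\omega_1$ and $i<2$, there is some $w=(z,b,a)\in B$ such that $u(w)$ exists, $u(w)(0)=i$ and $u(w)\notin L_\alpha[z]$.
\end{claim}
\begin{proof}
This is a $\Sigma^1_2$ statement in codes for $B$ and $\alpha$, so it suffices to prove it in a generic extension. Take $q\in\QQ$ forcing $\dot w\in B$ and work in a $\PP_0$-extension whose generic filter contains the first coordinate of $q$. Let $z$ be the value of $\dot z$ and $Z=2^\omega\cap L[z]$. The remainder of $\QQ$ has the form $\AD(Z)*\dot{\mathbb T}$. Take a countable $M\prec H_\theta$ containing $z$, $\alpha$, a code for $B$, this forcing and the remainder of $q$. As $Z$ is uncountable, there is some $v\in Z\setminus M$ with $v(0)=i$. Note that $v\notin L_\alpha[z]$. Let $v_0,v_1,\dots$ list the reals before $v$ in $<_{L[z]}$, and let $D_0,D_1,\dots$ list the dense subsets of $\AD(Z)$ in $M$.

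We build a descending sequence in $\AD(Z)\cap M$, beginning with the condition given by $q$. Suppose that we have $(s,F)$ at step $n$, and let $F^*=F\cup\{v_0,\dots,v_n\}$. Extend $s$ to $s'$ by adding a single point of $k(v)$ that lies in no $k(u)$ for $u\in F^*$. Next take $(t,F')\in D_n$ below $(s',F^*)$. By elementarity, there is some $F''\in M$ such that $(t,F'')\in D_n$ and $(t,F'')\leq(s',F)$. This is the next condition.

The resulting real $b$ has infinite intersection with $k(v)$ and finite intersection with each $k(v_n)$. Extend the filter to an $M$-generic filter for $\AD(Z)*\dot{\mathbb T}$ containing the remainder of $q$. The corresponding triple $w$ is in $B$ by Borel absoluteness, and $u(w)=v$.
\end{proof}

By Claim \ref{perturb}, the $\Sigma^1_2$ set $\{w\mid u(w)\text{ exists and }u(w)(0)=0\}$ and its complement both meet every element of $\PP_I$. So \ref{reg} fails.

Let $P$ be the set of pairs $((z,b,a),y)$ such that $y\in\WO$ and $\otp(y)$ is the least $\beta$ for which $L_\beta[z]$ contains a real $u$ with $b\cap k(u)$ infinite. This set is $\Pi^1_1$. Its sections are Borel, since each is empty or of the form $\WO_\beta$. If $P\cap(B\times2^\omega)$ were Borel for some $B\in\PP_I$, then its projection to the second coordinate would be an analytic subset of $\WO$ that is unbounded by Claim \ref{perturb}. So \ref{rect} fails.
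\end{proof}

\subsection{Equivalence relations}

\begin{proposition}\label{eqrel}
The conditions \ref{rect}, \ref{an} and \ref{coan} are equivalent.
\end{proposition}
\begin{proof}
Applying \ref{rect} to an equivalence relation or its complement yields \ref{coan} and \ref{an}. For the converses, suppose that $I$ is proper and $S\subseteq2^\omega\times2^\omega$ is analytic or coanalytic with Borel sections. We construct a proper ideal $J$ and an equivalence relation $E$ with Borel classes, of the same complexity as $S$, with this property: if $E$ is Borel on some element of $\PP_J$, then $S\cap(B\times2^\omega)$ is Borel for some $B\in\PP_I$. This suffices, as $S$ may be either $P$ or its complement.

Let $\mathbb G$ be the compact group of subsets of $2^{<\omega}$ under symmetric difference $+$. Let $H$ be the $\sigma$-compact subgroup generated by the finite sets and all $k(y)$. Each $g\in H$ is almost equal to the union of the finitely many sets $k(y)$ that it almost contains. Hence
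\[ H_x=\{g\in H\mid\forall y\ (k(y)\subseteq^*g\to y\in S_x)\} \]
is a subgroup. By the Lusin--Novikov theorem \cite[18.10]{Ke}, the quantifier over $y$ can be replaced by one over countably many Borel functions of $g$. So each $H_x$ is Borel, and the relation $g\in H_x$ has the same complexity as $S$. Define $E$ on $2^\omega\times\mathbb G$ by
\[ (x,g)\mathrel{E}(x',g')\iff x=x'\wedge g+g'\in H_x. \]

For Borel $C\subseteq2^\omega\times\mathbb G$, the set $C^*=\{x\mid C_x\text{ is nonmeagre}\}$ is Borel \cite[16.1]{Ke}. Let $J$ be generated by the Borel sets $C$ with $C^*\in I$. If $C\in\PP_J$, then there is a basic open set $U\neq\emptyset$ such that $B=\{x\mid C_x\text{ is comeagre in }U\}$ is $I$-positive, and $(B\times U)\setminus C\in J$. So $\PP_J$ is equivalent to the product of $\PP_I$ with Cohen forcing, and $J$ is proper.

Suppose that $E$ is Borel on $C\in\PP_J$. Let $k_n(y)=\{y\res m\mid m\geq n\}$. These sets converge to $\emptyset$, and $k_n(y)\in H_x$ if and only if $y\in S_x$. By Pettis' theorem \cite[9.9]{Ke}, for all $x\in C^*$ and all $y$ there are $n$ and $g$ such that $g$ and $g+k_n(y)$ are both in $C_x$. For any such $n$ and $g$,
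\[ y\in S_x\iff(x,g)\mathrel{E}(x,g+k_n(y)). \]
Thus $S$ and its complement are both analytic on $C^*\times2^\omega$, and $S\cap(C^*\times2^\omega)$ is Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
By Proposition \ref{absG} and Lemma \ref{Gimplies}, \ref{abs} implies \ref{reg} and \ref{tau}. By Lemma \ref{ranks}, \ref{tau} implies \ref{rect}. Each of \ref{reg} and \ref{rect} implies \ref{abs} by Proposition \ref{irregular}. Proposition \ref{eqrel} covers the remaining conditions.
\end{proof}

\section{Consistency strength}\label{strength}

\subsection{The lower bound}

\begin{theorem}\label{lower}
If \ref{abs} holds, then $\omega_1$ is transfinitely indescribable in $L$.
\end{theorem}
\begin{proof}
Let $\kappa=\omega_1$. It is inaccessible in $L$, since it is inaccessible to reals. Towards a contradiction, suppose that $\varphi$, $W$ and $Q$ form a counterexample to Definition \ref{cardinal} in $L$. Fix a large regular $\theta$.

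\begin{claim}\label{short}
Suppose that $M\prec H_\theta$ is countable, $W,Q\in M$ and $\delta=M\cap\kappa$. Then the transitive collapse $\bar M$ of $M$ has height less than $\delta^{+L}$.
\end{claim}
\begin{proof}
Otherwise $\bar M$ contains all constructible subsets of $\delta$. Then $\delta$ is regular in $L$, and $\bar M$ computes $(H_{\delta^+})^L$ and the recursion over it correctly. By elementarity, $(0,\emptyset)\in R_\delta(\varphi,W\res\delta,Q\cap\delta)$ holds in $L$, contrary to our assumption.
\end{proof}

The proof of properness in the next claim is modelled on Moore's argument for the mapping reflection principle \cite{Mo}. The use of short collapses for proper reshaping goes back to Schindler \cite{Sch}.

\begin{claim}\label{fast}
For each $B\subseteq\kappa$, there is a club $U\subseteq\kappa$ such that $U\setminus E$ is bounded for every club $E\subseteq\kappa$ in $L[B]$.
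\end{claim}
\begin{proof}
Suppose that there is no such $U$. Let $\mathbb M$ consist of the closed bounded sets $p\subseteq\kappa$ such that no limit point $\delta$ of $p$ is uncountable and regular in $L[B\cap\delta,p\cap\delta]$. It is ordered by end extension and it is small. It adds a club $C$, and $\Rf$ fails for $B\oplus C$ in the extension. By Lemma \ref{absR}, we obtain a contradiction once we show that $\mathbb M$ is proper.

Take $M$ and $\delta$ as in Claim \ref{short} with $B,\mathbb M\in M$, and let $p\in\mathbb M\cap M$. If $\delta$ is not uncountable and regular in $L[B\cap\delta]$, then the union of any $M$-generic sequence below $p$, with $\delta$ added on top, is a master condition. So assume that it is.

Let $\beta$ be the height of $\bar M$. For each club $E\in M\cap L[B]$, we have $E\cap\delta\in L_\beta[B\cap\delta]$. By Claim \ref{short}, this level has size $\delta$ in $L[B\cap\delta]$. Taking a diagonal intersection, we find a club $c\subseteq\delta$ in $L[B\cap\delta]$ such that $c\setminus E$ is bounded in $\delta$ for all these $E$.

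We show that for each $q\in\mathbb M\cap M$ and each dense $D\in M$, there is some $q'\leq q$ in $D\cap M$ with $(q'\setminus q)\cap c=\emptyset$. Pick in $M$ a continuous $\in$-chain $\langle M_i\mid i<\kappa\rangle$ of countable elementary submodels of $H_{\cc^+}$ containing $q$, $D$ and $\mathbb M$. The set $U=\{M_i\cap\kappa\mid i<\kappa\}$ is a club. By assumption and elementarity, there is a club $E\in M\cap L[B]$ such that $U\setminus E$ is unbounded. Hence there is some $i<\delta$ with $\gamma=M_i\cap\kappa\notin c$. As $c$ is closed, $c\cap\gamma$ is bounded in $\gamma$. Add to $q$ a point below $\gamma$ that lies above $q$ and $c\cap\gamma$, and then extend to an element $q'$ of $D\cap M_i$. Since $M_i\subseteq M$, this is as required.

We can thus build an $M$-generic sequence below $p$ whose union $p^*$ satisfies $p^*\cap c\subseteq p$. The clubs $p^*$ and $c$ in $\delta$ have bounded intersection, so $\delta$ is singular in $L[B\cap\delta,p^*]$. Hence $p^*\cup\{\delta\}$ is a master condition.
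\end{proof}

For $B\subseteq\kappa$, write $H^B=(H_{\kappa^+})^{L[B]}$.

\begin{claim}\label{eliminate}
Let $B\subseteq\kappa$ and let $\sigma$ be a $\Sigma_1$-formula.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item For some $B'\subseteq\kappa$, the set $\{a\in H^B\mid L[B]\models\neg\sigma(a,B,\kappa)\}$ is $\Sigma_1$-definable in $L[B']$ from $B'$ and $\kappa$.
\item If this set is empty, then there is some $\delta<\kappa$ such that in $L[B\cap\delta]$, $\delta$ is uncountable and regular and $\sigma(a,B\cap\delta,\delta)$ holds for all $a\in H_{\delta^+}$.
\end{enumerate}
\end{claim}
\begin{proof}
Code the elements of $H_{\kappa^+}$ by subsets of $\kappa$ in the usual way. Let $\sigma'(B\oplus X,\kappa)$ be the $\Sigma_1$ statement that either $X$ is not a code, or it codes a set $a$ with $\sigma(a,B,\kappa)$. Define $\lhd^{B\oplus X}$ from $\sigma'$ and take $U$ as in Claim \ref{fast}. Let $\chi(X)$ state that a final segment of $U$ is a $\lhd^{B\oplus X}$-chain. This is $\Delta_1$ in $X$, $B$, $U$ and $\kappa$. For all $X\subseteq\kappa$ in $L[B]$, Lemma \ref{chains} and the choice of $U$ yield
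\[ L[B]\models\sigma'(B\oplus X,\kappa)\iff\chi(X). \]
Let $B'=B\oplus U$. A set $a$ belongs to the set in (1) if and only if there is a code $X\in L[B]$ for $a$ with $\neg\chi(X)$. This proves (1).

For (2), consider the statement that $U$ is unbounded and $\chi(X)$ holds for all $X\subseteq\kappa$ in $L[B]$. It is true and $\Pi_1$ in $B'$ and $\kappa$. By $\Rf$, it reflects to some $\delta$ that is uncountable and regular in $L[B'\cap\delta]$. Now apply the implication from (iii) to (i) of Lemma \ref{chains} in this model.
\end{proof}

Let $\mathcal H=(H_{\kappa^+})^L$. Call a relation on $\mathcal H$ \emph{simple} if for some $B\subseteq\kappa$, it is $\Sigma_1$-definable in $L[B]$ from $B$ and $\kappa$. The set $\mathcal H$ is simple. Simple relations are closed under finite intersections and projections, and by Claim \ref{eliminate}(1) under complements relative to $\mathcal H$. Moreover, if $Z_i$ is simple for each $i<\kappa$, then so is $\{(i,a)\mid a\in Z_i\}$. For this, code all the parameters and formulas into one subset of $\kappa$ and use the $\Sigma_1$ satisfaction predicate.

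Let $R=R_\kappa(\varphi,W,Q)^L$. By induction along $W$, each $R_{<i}$ is simple, and so is every relation definable over $(\mathcal H,\in,R_{<i})$ from $i$, $W$ and $Q$. Therefore
\[ S=\{(i,\psi,\vec a)\mid\psi\text{ is a subformula of }\varphi\text{ and }(\mathcal H,\in,R_{<i})\models\psi(\vec a)\} \]
and its complement are simple. Choose one set $B$, which also codes $W$ and $Q$, and $\Sigma_1$-formulas $s^+$ and $s^-$ that define these two relations in $L[B]$. Consider the conjunction of the following statements, in which $\mathcal H$ is given by its canonical $\Sigma_1$ definition from $\kappa$.
\begin{itemize}[leftmargin=2pc]
\item Exactly one of $s^+$ and $s^-$ holds of each triple $(i,\psi,\vec a)$ with $i<\kappa$ and $\vec a\in\mathcal H$.
\item For each $i$, $s^+$ obeys Tarski's clauses for truth in $\mathcal H$. Here the additional predicate holds of $(j,a)$ if and only if $j<_Wi$ and $s^+(j,\varphi,(j,a,W,Q))$.
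\item $s^+(0,\varphi,(0,\emptyset,W,Q))$.
\end{itemize}
Using both $s^+$ and $s^-$, each clause can be written as a universally quantified implication between $\Sigma_1$-formulas. So the conjunction is a true $\Pi_2$ sentence over $H^B$. By Claim \ref{eliminate}(2), it holds over $(H_{\delta^+})^{L[B\cap\delta]}$, with $\delta$ and $B\cap\delta$ in place of $\kappa$ and $B$, for some $\delta<\kappa$ that is uncountable and regular in $L[B\cap\delta]$. By induction along $W\res\delta$ and on subformulas, $s^+$ then defines the actual satisfaction relation for the recursion over $(H_{\delta^+})^L$. Thus $(0,\emptyset)\in R_\delta(\varphi,W\res\delta,Q\cap\delta)^L$, a contradiction.
\end{proof}

\subsection{The upper bound}\label{upper section}

We use an analogue at $\omega_1$ of the familiar localisation forcing. A condition in $\mathbb L$ is a pair $(s,F)$, where $F$ is a countable set of subsets of $\omega_1$ and $s$ is a function on a countable subset of $\omega_1$ such that each $s(\gamma)$ is a countable set of subsets of $\gamma$. Let $(t,F')\leq(s,F)$ if $t$ end extends $s$, $F\subseteq F'$ and for all $\gamma\in\dom(t)\setminus\dom(s)$ and $Y\in F$:
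\begin{itemize}[leftmargin=2pc]
\item $Y\cap\gamma\in t(\gamma)$, and
\item $\gamma\in Y$ if $Y$ is a club.
\end{itemize}
The generic function $S$ has an unbounded domain. For each $Y\subseteq\omega_1$ in the ground model, the two requirements hold with $S$ in place of $t$ for all sufficiently large $\gamma\in\dom(S)$.

The forcing $\mathbb L$ is $\sigma$-closed, compatible conditions have greatest lower bounds, and conditions with the same first coordinate are compatible. Let $\mathbb S_\zeta$ denote its countable support iteration of length $\zeta$. This is $\sigma$-closed, and under $\mathsf{CH}$ it has the $\omega_2$-chain condition \cite[Section 4]{Ba}. For inaccessible $\delta$ and $\zeta\leq\delta^+$, let
\[ \QQ^\delta_\zeta=\Col(\omega,{<}\delta)*\dot{\mathbb S}_\zeta. \]
This has the $\delta^+$-chain condition.

Each countable set of ordinals in the collapse is covered by a ground model set of size less than $\delta$. So we can present a condition as a pair $(c,f)$, where $c\in\Col(\omega,{<}\delta)$, $\dom(f)\subseteq\zeta$ has size less than $\delta$, and $f(\eta)$ is a nice $\QQ^\delta_\eta$-name for a subset of $\delta$ that codes a condition in $\mathbb L$. By induction, all conditions and all nice names for subsets of $\delta$ then lie in $H_{\delta^+}$. Hence the forcing relation for each second order formula over $\delta$ is definable over $(H_{\delta^+},\in,\QQ^\delta_\eta)$, where the predicate includes the order. It follows that for $\zeta<\delta^+$, the sequence $\langle\QQ^\delta_\eta\mid\eta\leq\zeta\rangle$ is given by a recursion as in Definition \ref{cardinal}, with a formula that does not depend on $\delta$.

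\begin{theorem}\label{upper}
If $\kappa$ is transfinitely indescribable, then $\QQ^\kappa_{\kappa^+}$ forces $\Gn$.
\end{theorem}
\begin{proof}
\begin{claim}\label{forceR}
$\QQ^\kappa_{\kappa^+}$ forces $\Rf$.
\end{claim}
\begin{proof}
Suppose that $q$ forces $L[\dot B]\models\pi(\dot B,\kappa)$, where $\dot B$ is a nice name for a subset of $\kappa$ and $\pi$ is $\Pi_1$. Choose $\xi\in[\kappa,\kappa^+)$ such that $q$ and $\dot B$ belong to the stage $\QQ=\QQ^\kappa_\xi$. Then $q$ forces the same statement for $\QQ$, and this fact is first order over $(H_{\kappa^+},\in,\QQ)$.

Let $n$ be sufficiently large for the finitely many formulas used below. Take a transitive $\mathcal M$ of size $\kappa$ containing $\kappa$, $q$ and $\dot B$ such that $(\mathcal M,\in,\QQ\cap\mathcal M)\prec_n(H_{\kappa^+},\in,\QQ)$, and a bijection $e\colon\kappa\to\mathcal M$. Let $C$ be a club of ordinals $\delta$ such that $e[\delta]$ is elementary in this structure, contains $q$ and $\dot B$, and meets $\kappa$ in $\delta$. Let $Q\subseteq\kappa$ code $C$ and the pullback of the structure under $e$. Apply Definition \ref{cardinal} to a recursion that defines $\QQ$ at its penultimate stage, indexed by $1$, and then states:
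\begin{quote}
``\emph{$\kappa$ is inaccessible, $C$ is unbounded, and the structure coded by $Q$ collapses to a $\Sigma_n$-elementary substructure of $(H_{\kappa^+},\in,\QQ)$.}''
\end{quote}
We obtain an inaccessible $\delta\in C$ and some $\bar\QQ=\QQ^\delta_\zeta$ with $\zeta<\delta^+$ such that the collapse of $e[\delta]$ is a structure
\[ (\bar{\mathcal M},\in,\bar\QQ\cap\bar{\mathcal M})\prec_n(H_{\delta^+},\in,\bar\QQ). \]
Let $j\colon\bar{\mathcal M}\to\mathcal M$ be the inverse of the collapse, $j(\bar q)=q$ and $j(\bar B)=\dot B$. Then $j(\delta)=\kappa$, and $\bar q$ forces $L[\bar B]\models\pi(\bar B,\delta)$ for $\bar\QQ$. Note that $j$ fixes the first coordinate of each condition.

Let $G$ be $\Col(\omega,{<}\kappa)$-generic and contain the first coordinate of $q$. In $V[G]$, extend $G\cap\Col(\omega,{<}\delta)$ to a $\bar\QQ$-generic filter $K$ over $V$ with $\bar q\in K$. This is possible since there are only countably many dense sets to meet. The filter $K$ meets each maximal antichain of $\bar\QQ$ that is an element of $\bar{\mathcal M}$. By elementarity and the chain condition, $K\cap\bar{\mathcal M}$ is therefore directed and decides ``$\alpha\in\bar B$'' for each $\alpha<\delta$.

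Now $j[K\cap\bar{\mathcal M}]$ is a countable directed subset of $\QQ$ that contains $q$, and its first coordinates lie in $G$. By $\sigma$-closure, its image in $\mathbb S_\xi$ has a lower bound. This condition forces $\dot B\cap\delta=\bar B^K$, and $L[\bar B^K]\models\pi(\bar B^K,\delta)$. So some extension of $q$ forces the required instance of $\Rf$.
\end{proof}

Work in the final extension $V^*$. Its reals are those of the Levy collapse, so $\mathsf{CH}$ holds and $\omega_1$ is inaccessible to reals. Fix a proper $I$ and a real $r$, and use the notation of Section \ref{generic sets}. Write $\PP=\PP_{\omega_1}$. By the chain condition, $r$, $\PP$ and $\dot x_{\omega_1}$ belong to the $\QQ^\kappa_\eta$-extension $V_\eta^*\subseteq V^*$ for some $\eta<\kappa^+$. Let $S$ be the $\mathbb L$-generic function added over $V^*_\eta$.

The forcing $\PP$ is proper in $V^*_\eta$. Indeed, a stationary set of countable sets in $V_\eta^*$ remains stationary in the $\sigma$-closed extension $V^*$ and then in any $\PP$-extension of $V^*$. So $\PP$ cannot destroy its stationarity over $V_\eta^*$.

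For $\xi<\omega_1$, let $E_\xi$ be the set of $q\in\PP$ with the following property: for some $\gamma\in\dom(S)\setminus\xi$, every dense subset of $\PP_\gamma$ that belongs to $S(\gamma)$ is predense below $q$ in $\PP$.

\begin{claim}\label{dense}
Each $E_\xi$ is dense in $\PP$.
\end{claim}
\begin{proof}
Work in $V^*_\eta$ and let $p\in\PP$ and $(s,F)\in\mathbb L$. Take a countable $N\prec H_\theta$ containing $\PP$, $p$, $s$, $F$ and $\xi$, and let $\gamma=N\cap\omega_1$. Extend $s$ to $t$ by putting $t(\gamma)=\{Y\cap\gamma\mid Y\in N,\ Y\subseteq\omega_1\}$. Then $(t,F)\leq(s,F)$. Let $q\leq p$ be a master condition for $N$. If $Y\in N$ and $Y\cap\gamma$ is dense in $\PP_\gamma$, then $Y$ is dense in $\PP$, so $Y\cap\gamma$ is predense below $q$. Thus $(t,F)$ forces $q\in E_\xi$.
\end{proof}

By the genericity of $S$, the following statement is true:
\begin{quote}
``\emph{For each dense $D\subseteq\PP$ in $L[r,\PP,\dot x_{\omega_1}]$, there is some $\xi$ such that for all $\gamma\in\dom(S)\setminus\xi$, the set $D\cap\gamma$ belongs to $S(\gamma)$ and is dense in $\PP_\gamma$.}''
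\end{quote}
It is $\Pi_1$ in $\omega_1$ and a code for $r$, $\PP$, $\dot x_{\omega_1}$ and $S$. By Claim \ref{forceR}, it reflects to an ordinal $\delta=M\cap\omega_1$, where $M\prec H_\theta$ is countable and contains these objects, $I$ and the enumeration of $\PP_I$.

We show that every $M$-generic real $x$ belongs to $C_\delta$. The set $g_x=\{\alpha<\delta\mid x\in B_\alpha\}$ is a filter on $\PP_\delta$. It evaluates $\dot x_\delta$ to $x$, since for each $n$ it contains a condition all of whose elements agree on $n$. Let $D\in L[r,\PP_\delta,\dot x_\delta]$ be dense in $\PP_\delta$, and take $\xi<\delta$ from the reflected statement. By Claim \ref{dense}, there is some $q\in g_x\cap E_\xi$. By elementarity, this is witnessed by some $\gamma<\delta$. Then $D\cap\gamma$ is dense in $\PP_\gamma$ and $D\cap\gamma\in S(\gamma)\subseteq M$. So $D\cap\gamma$ is an element of $M$ that is predense below $q$, and $g_x$ meets it.

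By Fact \ref{zapletal}, the $r$-generic set $C_\delta$ is $I$-positive.
\end{proof}

\subsection{Beyond the second level}\label{beyond}

\begin{proposition}\label{LR}
If $V=L$ and $\kappa$ is transfinitely indescribable, then $\QQ^\kappa_{\kappa^+}$ forces statement \ref{m3} of Theorem \ref{main}.
\end{proposition}
\begin{proof}
The final extension has the same countable sets of ordinals, and hence the same $L(\RR)$, as the Levy collapse $L[G]$. Suppose that $A$ has nonempty sections and is definable in $L(\RR)$ from ordinals and a real $r$. We use two facts from Solovay's analysis \cite{So}, for bounded sets $b\subseteq\kappa$ in $L[G]$. First, every real lies in a $\Col(\omega,\alpha)$-generic extension of $L[b]$ for some $\alpha<\kappa$. Second, there is a formula $\psi$ with ordinal parameters, independent of $b$, such that
\[ (x,y)\in A\iff L[b]\models\psi(r,x,y) \]
whenever $r,x,y\in L[b]$.

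Let $I$ be proper. By Theorem \ref{upper}, there is an $I$-positive $r$-generic set $C$. Take $a$, $\PP$, $\dot x$ and $g_x$ as in Definition \ref{rgeneric}. For each $x\in C$, the two facts yield some $\alpha<\kappa$, a $\PP\times\Col(\omega,\alpha)$-name $\dot y\in L[a]$ for a real, and a condition $(q,p)$ with $q\in g_x$ that forces $\psi(r,\dot x,\dot y)$ over $L[a]$. Since $\PP$ is countable, we can fix such $q$, $\alpha$, $\dot y$ and $p$ for which $B=\{x\in C\mid q\in g_x\}$ is $I$-positive.

List $\Col(\omega,\alpha)$ in order type $\omega$ and let $D_0,D_1,\dots$ list the dense open subsets of $\PP\times\Col(\omega,\alpha)$ in $L[a]$. For $x\in B$, let $p_0=p$ and let $p_{n+1}$ be the first extension of $p_n$ such that $(q',p_{n+1})\in D_n$ for some $q'\in g_x$. It exists since $g_x$ is generic. If $h_x$ is the filter generated by these conditions, then $g_x\times h_x$ is generic over $L[a]$. So $x\mapsto\dot y^{g_x\times h_x}$ is a Borel function that uniformises $A$ on $B$.
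\end{proof}

Assume \ref{m3}. Uniformising characteristic functions shows that every set of reals in $L(\RR)$ is $I$-regular for all proper $I$. If $A\in L(\RR)$ is a subset of the plane with Borel sections, uniformise the relation ``$y$ is a Borel code for $A_x$'' on some $B\in\PP_I$. Then $A\cap(B\times2^\omega)$ is analytic and coanalytic, and hence Borel. In particular, every equivalence relation in $L(\RR)$ with Borel classes is Borel on an $I$-positive Borel set.

\begin{proof}[Proof of Theorem \ref{main}]
A transfinitely indescribable cardinal retains this property in $L$. So the consistency of \ref{m1} implies that of \ref{m3} by Proposition \ref{LR}. We have just seen that \ref{m3} implies \ref{reg} and hence \ref{m2}. Finally, \ref{m2} implies that \ref{m1} holds in $L$ by Theorem \ref{lower}.
\end{proof}

\section{Conclusion and open questions}

The conditions in Theorem \ref{equivalence} are weak in consistency strength, but they are not consequences of determinacy in $L(\RR)$.

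\begin{corollary}
For every model of $\ZFC$, some inner model of a generic extension has the same $L(\RR)$ and satisfies $\ZFC$ together with the negation of the conditions in Theorem \ref{equivalence}.
\end{corollary}
\begin{proof}
Collapse $\cc$ to $\omega_1$ with countable conditions and let $A\subseteq\omega_1$ code all reals. Over $L[A]$, the reshaping forcing of Jensen and Solovay (see \cite{JS} and \cite[Chapter 1]{BJW}) adds no reals, and it adds a set $B\subseteq\omega_1$ such that each $\delta<\omega_1$ is countable in $L[A\cap\delta,B\cap\delta]$. By Lemma \ref{coding}, \ref{abs} fails in $L[A][B]$.
\end{proof}

The constructions in Propositions \ref{irregular} and \ref{eqrel} preserve the countable chain condition, and the proof of Lemma \ref{absR} uses only ccc forcings. So each of \ref{reg}, \ref{rect} and \ref{an}, restricted to ccc ideals, already implies $\Rf$ and hence that $\omega_1$ is weakly compact in $L$. This improves the lower bound in \cite{Dr}.

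The model in Section \ref{upper section} satisfies $\mathsf{CH}$. If the continuum is larger, then small proper forcings can collapse $\omega_2$, and we expect that more strength is needed.

\begin{question}
What is the consistency strength of the conditions in Theorem \ref{equivalence} together with $2^\omega>\omega_1$?
\end{question}

Carl, Schlicht and Welch \cite{CSW} ask for analogues of their results at higher projective levels. The same can be asked for the uniform version.

\begin{question}
Assume that every real has a sharp. Is the $I$-regularity of all $\mathbf{\Sigma}^1_3$ sets for all proper $I$ equivalent to a form of \ref{abs} in which $L[z]$ is replaced by a core model over $z$?
\end{question}

\end{document}
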